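# A short proof of the semiclassical approximation of SU(2)-equivariant channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschieri, Ruba and Solovej proved that an SU(2)-equivariant channel with large output spin is close, in every Schatten norm, to the quantization of a generalized Husimi function. They deduced asymptotics for traces and entropies of its outputs. We give a short, self-contained proof of these results, with better constants. The approximating map is an exact convex combination of extreme channels, and one application of the raising operator shows that a single weight dominates. The trace formulas then follow from Jensen's inequality, without estimates on the Berezin transform.

## 1. Introduction

### Notation

Let $\mathcal H_J$ be the spin-$J$ representation of SU(2), of dimension $d_J=2J+1$. Its orthonormal weight basis $|a\rangle$, $a=-J,\dots,J$, satisfies
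$$S_z|a\rangle=a|a\rangle,\qquad S_+|a\rangle=\sqrt{(J-a)(J+a+1)}\,|a+1\rangle. \tag{1}$$
If $g\in \mathrm{SU}(2)$ takes the north pole to $\omega\in S^2$, put $|\omega;a\rangle=g|a\rangle\in\mathcal H_J$ and $|\omega\rangle=g|K\rangle\in\mathcal H_K$. These vectors are defined up to phase. With $d\omega$ the uniform probability measure, define
$$(\mathrm H_J^a\rho)(\omega)=\langle\omega;a|\rho|\omega;a\rangle,\qquad (\mathrm H_KA)(\omega)=\langle\omega|A|\omega\rangle,\qquad \mathrm{Op}_Kf=d_K\int f(\omega)\,|\omega\rangle\langle\omega|\,d\omega .$$

The Clebsch–Gordan decomposition is $\mathcal H_J\otimes\mathcal H_K\cong\bigoplus_{i\in I}\mathcal H_{K+i}$, where $K+i$ runs over $|K-J|,\dots,K+J$. In particular $I\subset\{-J,\dots,J\}$. Let $P_i$ be the projection onto $\mathcal H_{K+i}$.

The antiunitary map $U|a\rangle=(-1)^{J-a}|{-a}\rangle$ commutes with SU(2). Put $\rho^\beta=U\rho^*U^{-1}$ and
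$$T_i\rho=\frac{d_K}{d_{K+i}}\operatorname{Tr}_J\big[P_i(\rho^\beta\otimes 1)\big],\qquad \Phi_i=\frac{d_J}{d_K}\,T_i .$$
The map $\Phi_i$ is the channel $\Phi^{K+i}_{J,K}$ of [ARS]. Al Nuwairan [AN] showed that the equivariant channels $B(\mathcal H_J)\to B(\mathcal H_K)$ are the convex combinations of the $\Phi_i$. Our proofs do not use this classification.

For an operator $X$ in dimension $d$, write $\|X\|_{(p)}=(d^{-1}\operatorname{Tr}|X|^p)^{1/p}$, and let $\|X\|_{(\infty)}$ be the operator norm. This normalization absorbs the dimensional prefactors in [ARS]. For functions, $\|\cdot\|_p$ is the norm of $L^p(d\omega)$.

### Results

For $i\in I$ set
$$\varepsilon_i=\frac{(J-i)(J+i+1)}{K+i+1},\qquad \varepsilon_i'=\frac{(J+i)(J-i+1)}{K+1}.$$

**Theorem 1.** For all spins $J,K$, all $i\in I$, all $\rho\in B(\mathcal H_J)$ and $1\le p\le\infty$,
$$\|T_i\rho-\mathrm{Op}_K\mathrm H_J^{-i}\rho\|_{(p)}\le\varepsilon_i\,\|\rho\|_{(p)}, \tag{A}$$
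$$\|\mathrm H_KT_i\rho-\mathrm H_J^{-i}\rho\|_p\le\varepsilon_i'\,\|\rho\|_{(p)}. \tag{B}$$
Both inequalities also hold with the constant $2$.

Now let $\rho$ be a density matrix and $\lambda$ a probability vector on $I$. Put
$$A=\sum_i\lambda_iT_i\rho,\qquad h=\sum_i\lambda_i\mathrm H_J^{-i}\rho,\qquad \eta=\frac1{d_J}\sum_i\lambda_i\min\{2,\max(\varepsilon_i,\varepsilon_i')\}.$$
Then $0\le A\le1$ and $0\le h\le 1$, since the maps involved are positive and unital. For $\varphi\in C([0,1])$ define
$$\mathcal E(\varphi)=\frac1{d_K}\operatorname{Tr}\varphi(A)-\int\varphi(h)\,d\omega .$$

**Theorem 2.**

(a) Suppose $\varphi$ is convex and $|\varphi(x)-\varphi(y)|\le m(|x-y|)$, where $m$ is concave and nondecreasing on $[0,\infty)$. Then $|\mathcal E(\varphi)|\le m(\eta)$.

(b) If $\varphi''\in L^1([0,1])$, then $|\mathcal E(\varphi)|\le\frac12\eta\,\|\varphi''\|_{L^1}$.

(c) For every continuous $\varphi$, $\mathcal E(\varphi)\to0$ as $K\to\infty$, uniformly in $J\le K/2$, $\lambda$ and $\rho$.

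(d) The von Neumann entropy $S$ satisfies
$$\Big|S\Big(\sum_i\lambda_i\Phi_i\rho\Big)-\log\frac{d_K}{d_J}+d_J\int h\log h\,d\omega\Big|\le d_J\Big(\eta\log d_K+\frac1{d_K}\Big).$$

### Previous work

Lieb and Solovej [LS] used the limit $K\to\infty$ for $i=-J$ to prove the Wehrl entropy conjecture for spin. Van Haastrecht [vH] proved the limit formula for traces for every $i$.

Chiribella [C, Theorem 1] compared the optimal cloning channel with a measure-and-prepare channel in diamond norm. For qubits this is the case $i=-J$, and his bound is $2J(2J+1)/(K+1)$. Here $\varepsilon_{-J}=2J/(K-J+1)$.

The general quantitative results are the main theorem of Aschieri, Ruba and Solovej [ARS, Theorem 5] and its consequences [ARS, Theorem 6 and Corollary 7]. Write
$$D=2K-J+i+1,\qquad \theta=\frac{J-|i|+1}{D}.$$
The table compares the numerical factors in their bounds and ours. Mixtures are taken under their hypothesis $K\ge2J$, and the entropy bounds under their hypothesis $K\ge1$. The symbol $[\varphi]_\alpha$ denotes the Hölder seminorm. Section 4 verifies the last column.

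| Estimate | Form of the bound | [ARS] | Here |
|---|---|---|---|
| (A) | $(J-i)(J+i+1)/D$ | 12 | 2 |
| (B) | $(J+i)(J-i+1)/D$ | 2 | 2 |
| (A), mixtures | $d_J^2/d_K$ | 6 | 1 |
| (B), mixtures | $d_J^2/d_K$ | 1 | 1/2 |
| Traces | $\theta\,\lVert\varphi''\rVert_\infty$ | 10 | 1 |
| Traces, mixtures | $(d_J/d_K)\lVert\varphi''\rVert_\infty$ | 4 | 1/2 |
| Convex $\varphi$ | $\theta^\alpha[\varphi]_\alpha$ | unspecified | 2 |
| Convex $\varphi$, mixtures | $(d_J/d_K)^\alpha[\varphi]_\alpha$ | unspecified | 1 |
| Entropy | $d_J\,\theta\log d_K$ | unspecified | 3 |
| Entropy, mixtures | $(d_J^2/d_K)\log d_K$ | unspecified | 2 |

The quantization estimates for arbitrary functions on the sphere [ARS, Theorems 1–3] are neither used nor reproved here. According to its abstract, Aschieri's thesis [As] sharpens such estimates and also treats these channels. I have not seen its full text. My comparison is with [ARS], the only proof of the full channel theorem that I know.

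### What is new

The main contribution is the proof, which has three ingredients.

1. **Expand the approximation in terms of the channels.** To prove (A), [ARS] expand the channel in a double series of off-diagonal symbols and quantizations on the group. They split the series into four parts. One part is a priori of order $K^{-1/2}$, and they find a cancellation in it using invariant vector fields. We instead expand $\mathrm{Op}_K\mathrm H_J^{-i}$ in terms of the $T_j$. The coefficients are probabilities, and the triangle inequality suffices.

2. **Obtain both constants from one identity.** Summing identity (7) below over one index gives $\varepsilon_i$, and summing over the other gives $\varepsilon_i'$. This replaces the geometric decay estimates for Clebsch–Gordan coefficients.

3. **Use (A) and (B) together for traces.** Inequality (A) bounds $\mathcal E(\varphi)$ from above and (B) bounds it from below. This removes the $L^2$ and $L^1$ estimates on the Berezin transform, which [ARS] prove using Legendre expansions and a Green function on SU(2). It also removes their derivative bounds for Husimi functions and their use of Lidskii's inequality.

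Several ideas are borrowed. Chiribella [C] bounds a distance by the leading weight in a mixture, although his mixture consists of particle losses followed by cloning. Averaging a product state over a group is standard in entanglement theory [VW]. Identity (6), and its use for (B), appear in [ARS], whose coefficient bound also starts from the raising operator, applied to a different vector. The two conditional Jensen steps in Section 3 are the argument behind the Berezin–Lieb inequalities [B, L]. Everything needed from these sources is proved below.

## 2. Proof of Theorem 1

### Standard facts

By Schur's lemma, $d_J\int|\omega;a\rangle\langle\omega;a|\,d\omega=1$, and both partial traces of $P_i$ are scalar. Hence the equivariant maps $T_i$ and $\mathrm H_J^a$ are unital, and
$$d_K^{-1}\operatorname{Tr}T_i\rho=\int \mathrm H^a_J\rho\,d\omega=d_J^{-1}\operatorname{Tr}\rho. \tag{2}$$
The definition of $\rho^\beta$ gives $\mathrm H_J^a(\rho^\beta)=\mathrm H_J^{-a}\rho$ and $(|u\rangle\langle v|)^\beta=|Uv\rangle\langle Uu|$. Therefore
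$$\langle x|T_i(|u\rangle\langle v|)|y\rangle=\frac{d_K}{d_{K+i}}\langle Uu\otimes x|P_i|Uv\otimes y\rangle. \tag{3}$$
In particular $T_i$ is positive. We also need the usual contractivity of such maps (compare [PWPR]):
$$\|T_i\rho\|_{(p)}\le\|\rho\|_{(p)},\qquad \|\mathrm H_J^a\rho\|_p\le\|\rho\|_{(p)}. \tag{4}$$

To prove (4), take singular value decompositions $\rho=\sum_ks_k|u_k\rangle\langle v_k|$ and $T_i\rho=\sum_lt_l|x_l\rangle\langle y_l|$, with complete orthonormal bases. By (3) and Cauchy–Schwarz, $t_l\le\sum_kc_{lk}s_k$, where
$$c_{lk}=\tfrac12\langle x_l|T_i(|u_k\rangle\langle u_k|)|x_l\rangle+\tfrac12\langle y_l|T_i(|v_k\rangle\langle v_k|)|y_l\rangle\ge0 .$$
Unitality gives $\sum_kc_{lk}=1$, so $t_l^p\le\sum_kc_{lk}s_k^p$ by convexity. Now average over $l$, using $d_K^{-1}\sum_lc_{lk}=d_J^{-1}$ from (2).

The same argument applies to $|\mathrm H_J^a\rho(\omega)|$, with weights $\frac12|\langle\omega;a|u_k\rangle|^2+\frac12|\langle\omega;a|v_k\rangle|^2$ and an average over $\omega$. The case $p=\infty$ follows by taking limits.

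### Step 1: two convex combinations

Define
$$\psi_a=|a\rangle\otimes|K\rangle,\qquad w_{ja}=\|P_j\psi_a\|^2,\qquad w'_{ja}=\frac{d_K}{d_{K+j}}\,w_{ja}.$$
Clearly $\sum_jw_{ja}=1$.

The group average of $|\psi_a\rangle\langle\psi_a|$ commutes with SU(2), so by Schur's lemma it is a linear combination of the $P_j$. Its trace against $P_j$ is $w_{ja}$. Thus
$$\int|\omega;a\rangle\langle\omega;a|\otimes|\omega\rangle\langle\omega|\,d\omega=\sum_{j\in I}\frac{w_{ja}}{d_{K+j}}P_j .$$
Multiply by $d_K\,\rho^\beta\otimes1$ and trace out $\mathcal H_J$. The result is
$$\mathrm{Op}_K\mathrm H_J^{-a}=\sum_{j\in I}w_{ja}\,T_j. \tag{5}$$

Next, $\langle\psi_a|P_j|\psi_b\rangle=0$ for $a\ne b$, because $P_j$ preserves weights. Hence $\langle K|T_j\rho|K\rangle=\sum_aw'_{ja}\langle a|\rho^\beta|a\rangle$. By equivariance,
$$\mathrm H_KT_j=\sum_{a=-J}^Jw'_{ja}\,\mathrm H_J^{-a}. \tag{6}$$
Applying (6) to the identity operator shows that $\sum_aw'_{ja}=1$.

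### Step 2: the diagonal weights dominate

Put $q(a)=(J+a)(J-a+1)$ and $w_{j,J+1}=0$. Note that $q(-J)=q(J+1)=0$. Since $S_+|K\rangle=0$, we have $S_+\psi_a=\sqrt{q(a+1)}\,\psi_{a+1}$.

The vector $P_j\psi_a$ has spin $K+j$ and weight $K+a$, so $w_{ja}=0$ for $a>j$. Take squared norms in $S_+P_j\psi_a=P_jS_+\psi_a$, using (1) for spin $K+j$ on the left:
$$(j-a)(2K+j+a+1)\,w_{ja}=q(a+1)\,w_{j,a+1}. \tag{7}$$

*Fix $a=i$ and sum over $j$.* On the left only $j\ge i+1$ contributes, so
$$q(i+1)=\sum_{j>i}(j-i)(2K+j+i+1)\,w_{ji}\ \ge\ 2(K+i+1)(1-w_{ii}). \tag{8}$$

*Fix $j=i$ and sum over $a$.* Identity (7) also holds for $w'$, and its left-hand coefficient equals $2(K+1)(i-a)+q(a)-q(i)$. The sums of $q(a)w'_{ia}$ and $q(a+1)w'_{i,a+1}$ cancel, leaving
$$q(i)=2(K+1)\sum_{a<i}(i-a)\,w'_{ia}\ \ge\ 2(K+1)(1-w'_{ii}). \tag{9}$$

### Step 3: the triangle inequality

By (5) and (6),
$$T_i-\mathrm{Op}_K\mathrm H_J^{-i}=\sum_{j\ne i}w_{ji}\,(T_i-T_j),\qquad \mathrm H_KT_i-\mathrm H_J^{-i}=\sum_{a\ne i}w'_{ia}\,(\mathrm H_J^{-a}-\mathrm H_J^{-i}).$$
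By (4), these maps have norms at most $2(1-w_{ii})$ and $2(1-w'_{ii})$. Both numbers are at most $2$. By (8) and (9) they are also at most $\varepsilon_i$ and $\varepsilon'_i$, respectively. ∎

## 3. Proof of Theorem 2

**(a)** Let $(e_k)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\mu_k$. Choose a random pair $(k,\omega)$ with law $|\langle e_k|\omega\rangle|^2\,d\omega$. Both marginals are uniform. The random variables $X=\mu_k$ and $Y=h(\omega)$ therefore satisfy
$$\mathcal E(\varphi)=\mathbb E\varphi(X)-\mathbb E\varphi(Y).$$
Their conditional expectations are
$$\bar Y:=\mathbb E[Y\mid k]=\langle e_k|\mathrm{Op}_Kh|e_k\rangle,\qquad \bar X:=\mathbb E[X\mid\omega]=(\mathrm H_KA)(\omega).$$
Since $\|\rho\|_{(1)}=1/d_J$, Theorem 1 with $p=1$ gives
$$\mathbb E|X-\bar Y|\le\|A-\mathrm{Op}_Kh\|_{(1)}\le\eta,\qquad \mathbb E|Y-\bar X|=\|h-\mathrm H_KA\|_1\le\eta .$$
Apply Jensen's inequality, first conditionally to $\varphi$ and then to $m$:
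$$\mathcal E(\varphi)\le\mathbb E\big[\varphi(X)-\varphi(\bar Y)\big]\le\mathbb E\,m(|X-\bar Y|)\le m(\eta),$$
$$-\mathcal E(\varphi)\le\mathbb E\big[\varphi(Y)-\varphi(\bar X)\big]\le\mathbb E\,m(|Y-\bar X|)\le m(\eta).$$

**(b)** Up to an affine function, $\varphi(x)=\frac12\int_0^1|x-t|\,\varphi''(t)\,dt$. The linear functional $\mathcal E$ vanishes on affine functions by (2). By (a), its value on $x\mapsto|x-t|$ has modulus at most $\eta$. Integrate over $t$.

**(c)** For $K\ge2J$, estimate (10) below gives $\eta\le\min(2/d_J,\,d_J/d_K)\le\sqrt{2/d_K}$. So (b) proves the claim for polynomials. The general case follows from Weierstrass's theorem and $|\mathcal E(\varphi)|\le2\|\varphi\|_\infty$.

**(d)** Take $\varphi(x)=x\log x$. The output state is $(d_J/d_K)A$, so the left side of (d) equals $d_J|\mathcal E(\varphi)|$.

For $0\le y<x\le1$ and $t=x-y$, convexity and $\varphi'\le1$ give $t\log t\le\varphi(x)-\varphi(y)\le t$. Hence
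$$|\varphi(x)-\varphi(y)|\le t\log\frac et\le t\log d_K+\frac1{d_K}.$$
The last step is $1+\log u\le u$ with $u=1/(td_K)$. Apply (a) with $m(t)=t\log d_K+1/d_K$. ∎

## 4. Recovering the statements of [ARS]

**Extreme channels.** Since $K+i\ge|K-J|$ and $|i|\le J$, we have
$$1\le D\le d_K<2(K+1),\qquad D<2(K+i+1).$$
Thus $\varepsilon_i\le2q(i+1)/D$ and $\varepsilon_i'\le2q(i)/D$, which are the first two rows of the table. Both $q(i)$ and $q(i+1)$ are at most $d_J(J-|i|+1)$. So $\eta\le2\theta$ when $\lambda$ is concentrated at $i$.

**Mixtures.** Suppose $K\ge2J$. Then $K+i+1\ge d_K/4$. Also $K+1\ge d_K/2$ and $q\le d_J^2/4$. Therefore
$$\varepsilon_i\le\frac{d_J^2}{d_K},\qquad\varepsilon_i'\le\frac{d_J^2}{2d_K},\qquad\eta\le\frac{d_J}{d_K}. \tag{10}$$
Averaging (A) and (B) with weights $\lambda_i$ gives the next two rows.

**Traces and entropy.** Insert $\eta\le2\theta$ or $\eta\le d_J/d_K$ into Theorem 2. In (a) take $m(t)=[\varphi]_\alpha t^\alpha$. In (b) use $\|\varphi''\|_{L^1}\le\|\varphi''\|_\infty$. In (d) use $1/d_K\le\theta$ or $1/d_K\le d_J/d_K$, together with $\log d_K\ge1$ for $K\ge1$. This gives the remaining rows.

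The last assertion of [ARS, Theorem 6] is printed with $J\to\infty$ and $K\ge2J$, while their Section 4 proves it for fixed $J$ and $K\to\infty$. Theorem 2(c) contains both versions.

## 5. Sharpness

**Neither (A) nor (B) can be improved by a constant factor.** Take $J=\frac12$, $K\ge\frac12$, $p=\infty$ and $\rho=2S_z$. Then $\|\rho\|_{(\infty)}=1$ and $\mathrm H_J^{\pm1/2}\rho=\pm\omega_z$. Here (8) and (9) are equalities, so (6) gives
$$\mathrm H_KT_{-1/2}\rho=\omega_z,\qquad \mathrm H_KT_{1/2}\rho=-\frac{K}{K+1}\,\omega_z .$$
Thus (B) is an equality for $i=\frac12$. For $i=-\frac12$, the operator on the left of (A) is $(T_{-1/2}\rho-T_{1/2}\rho)/d_K$. Its expectation in $|K\rangle$ is $1/(K+1)$, and the ratio of this to $\varepsilon_{-1/2}=1/(K+\frac12)$ tends to $1$.

**The diamond distance is determined exactly.** For all $J$, $K$ and $i\in I$,
$$\Big\|\Phi_i-\frac{d_J}{d_K}\mathrm{Op}_K\mathrm H_J^{-i}\Big\|_\diamond=2(1-w_{ii})\le\varepsilon_i .$$
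Channels have diamond norm $1$, so (5) bounds the distance by $2(1-w_{ii})$. For equality, use the input vector $d_J^{-1/2}\sum_a(U|a\rangle)\otimes|a\rangle$. By (3), its output under $\mathrm{id}\otimes\Phi_j$ is $P_j/d_{K+j}$, and these states have mutually orthogonal supports.

For fixed $J$ and $i$, iterating (7) gives $w_{ji}=O(K^{-2})$ whenever $j\ge i+2$. The equality in (8) then shows that the diamond distance is $\varepsilon_i+O(K^{-2})$.

## References

[AN] M. Al Nuwairan, *The extreme points of SU(2)-irreducibly covariant channels*, Internat. J. Math. 25 (2014), 1450048.

[As] T. Aschieri, *Sharp Quantization with Symmetry*, PhD thesis, University of Copenhagen, 2025.

[ARS] T. Aschieri, B. Ruba and J. P. Solovej, *SU(2)-equivariant quantum channels: semiclassical analysis*, arXiv:2404.04133.

[B] F. A. Berezin, *General concept of quantization*, Comm. Math. Phys. 40 (1975), 153–174.

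[C] G. Chiribella, *On quantum estimation, quantum cloning and finite quantum de Finetti theorems*, arXiv:1010.1875.

[vH] R. van Haastrecht, *Limit formulas for the trace of the functional calculus of quantum channels for SU(2)*, J. Lie Theory 34 (2024), 653–676.

[L] E. H. Lieb, *The classical limit of quantum spin systems*, Comm. Math. Phys. 31 (1973), 327–340.

[LS] E. H. Lieb and J. P. Solovej, *Proof of an entropy conjecture for Bloch coherent spin states and its generalizations*, Acta Math. 212 (2014), 379–398.

[PWPR] D. Pérez-García, M. M. Wolf, D. Petz and M. B. Ruskai, *Contractivity of positive and trace-preserving maps under $L_p$ norms*, J. Math. Phys. 47 (2006), 083506.

[VW] K. G. H. Vollbrecht and R. F. Werner, *Entanglement measures under symmetry*, Phys. Rev. A 64 (2001), 062307.
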